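\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ta}{\mathfrak{a}}
\newcommand{\p}{\partial}

\title{Small scale creation for 2D gravity water waves\\ without surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the 2D free boundary Euler equations with gravity and no surface tension, in a periodic domain of finite depth. We construct smooth data, with a flat surface and a velocity of arbitrarily small size $\eps$, whose vorticity gradient grows at least double-exponentially as long as the solution exists as a graph satisfying the Taylor sign condition. There is one possible exception: the wave height reaches order $\eps^{-2}$, and its running maximum then grows at least quadratically in time. In particular, the double-exponential growth holds for all times whenever the solution is global with bounded wave height. Earlier results needed surface tension to keep the free surface away from the bottom. We replace it by two estimates drawn from the equations of motion: a momentum identity which shows that deep troughs are short-lived, and a space-time maximum principle which shows that a tall crest must be followed by a taller one.
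\end{abstract}
MSC codes: 35Q35, 76B15, 76B47.

\section{Introduction}
The 2D gravity water wave system describes an ideal fluid that occupies a moving region $\D_t$ between a rigid bottom and a free surface. We work in $\T\times\R_+$, where $\T=\R/2\mathbb Z$, with bottom $\Gamma_b=\T\times\{0\}$ and free surface $\Gamma_t$. After normalizing gravity to $1$, the velocity $u$ and the pressure $p$ solve
\begin{equation}\label{euler}
\p_tu+u\cdot\nabla u+\nabla p=-e_2,\qquad \nabla\cdot u=0\qquad\text{in }\D_t .
\end{equation}
The free surface is transported by $u$. There is no surface tension, so the boundary conditions are
\begin{equation}\label{bc}
p=0\ \text{ on }\Gamma_t,\qquad u_2=0\ \text{ on }\Gamma_b .
\end{equation}
The initial domain is $\D_0=\T\times(0,2)$. We write $\omega:=\p_2u_1-\p_1u_2$ for the vorticity, with the sign convention of \cite{Z25}.

A \emph{classical solution} on $[0,T)$ is a solution which is smooth up to the boundary, and for which $\Gamma_t$ is an embedded curve disjoint from $\Gamma_b$. We call it a \emph{graph solution} if, in addition, $\Gamma_t=\{x_2=\eta(t,x_1)\}$ with $\eta$ smooth, and the Taylor sign condition
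\begin{equation}\label{taylor}
\ta:=-\N\cdot\nabla p>0\quad\text{on }\Gamma_t
\end{equation}
holds, where $\N$ is the outward unit normal. Without \eqref{taylor} the problem is in general ill-posed \cite{Ebin}. For the local theory under \eqref{taylor} we refer to \cite{CL,CS,Lindblad,WZZZ,Wu}; graph solutions are the class used in \cite{CL,WZZZ}. For a graph solution we denote the largest wave height up to time $t$ by
\[
H(t):=\max_{0\le s\le t}\ \max_{x_1\in\T}\ \eta(s,x_1).
\]

Small localized irrotational waves on deep water exist globally and stay small \cite{AD,IT,IP}. Vorticity changes the picture. In a fixed disk, Kiselev and \v{S}ver\'ak \cite{KS} constructed solutions for which $\|\nabla\omega(t)\|_{L^\infty}$ grows double-exponentially. Zlato\v{s} \cite{Z25} did the same on the half-plane, and showed that the maximal rate there is $\frac2\pi\|\omega\|_{L^\infty}$. Hu, Luo and Yao \cite{HLY} brought this mechanism to water waves. In the geometry above, and with surface tension, they found arbitrarily small data for which $\|\nabla\omega(t)\|_{L^\infty}$ grows double-exponentially during the whole lifespan. Tu \cite{Tu} extended their theorem to gravity-capillary waves with $x_1\in\R$, and Hu \cite{Hu} proved exponential growth of the vorticity Hessian in a capillary drop. For pure gravity waves with constant vorticity, where $\nabla\omega\equiv0$, a different transfer of energy to small scales is studied in \cite{LMMT}.

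In \cite{Hu,HLY,Tu} surface tension is essential. The conserved energy controls the length of $\Gamma_t$, and this keeps $\Gamma_t$ away from the point where the small scales are created. Without surface tension the energy controls the displacement of the surface only in $L^2$. Whether growth can be proved in this case is left open in \cite[Section 5]{HLY}. Our main result addresses this question.

\begin{thm}\label{thm:main}
Let $0<\gamma<2/\pi$. There exist a velocity field $v_0\in C^\infty(\overline{\D_0})$ and constants $\eps_0,c_0>0$ with the following property. Let $\eps\in(0,\eps_0)$, and let $T\in(0,\infty]$ be the lifespan of the graph solution of \eqref{euler}--\eqref{bc} with initial velocity $u_0=\eps v_0$. Then either
\begin{equation}\label{growth}
\|\nabla\omega(t,\cdot)\|_{L^\infty(\D_t)}\ge\eps\exp\big(\exp(\gamma\eps t)\big)
\end{equation}
for all $t\in[0,T)$, or there is a time $t_0<T$ such that \eqref{growth} holds on $[0,t_0]$ and
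\begin{equation}\label{runaway}
H(t)\ge c_0\big(\eps^{-1}+t-t_0\big)^2\qquad\text{for all }t\in[t_0,T).
\end{equation}
In particular, if $T=\infty$ and $\liminf_{t\to\infty}H(t)/t^2<c_0$, then \eqref{growth} holds for all $t\ge0$.
\end{thm}

Part of the argument needs neither the graph property nor \eqref{taylor}. It gives the following statement, in which the waves may overturn.

\begin{thm}\label{thm:overturn}
Let $\gamma,v_0,\eps_0,c_0$ be as in Theorem~\ref{thm:main}, and let $\eps\in(0,\eps_0)$. Consider a classical solution on $[0,T)$ with $u_0=\eps v_0$ which keeps the reflection symmetry of its data. Then \eqref{growth} holds at every time $t<T$ such that $u_2\ge-c_0/\eps$ on $\Gamma_s$ for all $s\le t$.
\end{thm}

\begin{rmk}
(1) Theorem~\ref{thm:main} makes no assumption on the slope or the curvature of the surface, or on its distance from the bottom. If the solution is global and its wave height is bounded, by however large a constant, then \eqref{growth} holds for all times. With no assumption on the height, the solution either breaks down in finite time or satisfies
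\[
\liminf_{t\to\infty}\ t^{-2}\sup_{s\le t}\big(\|\eta(s)\|_{L^\infty}+\|\nabla\omega(s)\|_{L^\infty}\big)>0 .
\]

(2) The exact analogue of \cite[Theorem 1.1]{HLY} would be \eqref{growth} on $[0,T)$ with no alternative. We have not proved this. We expect that \eqref{runaway} never occurs for a wave whose energy is $O(\eps^2)$, and we explain the obstacle in Section~\ref{sec:disc}.

(3) The proof in \cite{HLY} gives $\gamma=1/\pi$. Here $\gamma$ can be arbitrarily close to the maximal half-plane rate of \cite{Z25}. Any gravity $g>0$ is covered by rescaling time.
\end{rmk}

The growth mechanism is that of \cite{KS}. It was shown in \cite{HLY}, through an approximate Biot--Savart law, that this mechanism tolerates any motion of the surface which has small energy and stays at a fixed distance from the bottom. The problem is therefore to keep the surface away from the bottom. The energy cannot do so, because a thin enough crack costs almost nothing, whatever its depth. We use the equations of motion instead, in two steps.

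The first step concerns troughs. The hydrostatic pressure closes a deep crack quickly. We quantify this by testing \eqref{euler} against a divergence-free field that jumps across the crack, and find that no surface particle can stay deep for longer than $O(\eps)$; see Proposition~\ref{prop:trough}. A particle that gets deep must thus move downward with speed $\gtrsim\eps^{-1}$. On a graph, \eqref{taylor} prevents surface particles from accelerating downward faster than in free fall. Such a particle must then have fallen from a height $\gtrsim\eps^{-2}$.

The second and harder step concerns crests, since thin jets of any height are also cheap in energy. Along a surface particle, the velocity potential changes by the action of the trajectory. A particle in vertical free flight up to height $r^2$ has action of order $-r^3$. On the other hand, the potential near the bottom varies only by $O(r^2)$ during the flight. The difficulty is that surface particles need not be in free flight: they can gain action by oscillating horizontally. We deal with this by a maximum principle in space and time, for a function built from the action of free fall. Vorticity interferes here, because the potentials on the two sides of a thin jet differ by the circulation that the jet carries. We handle this by comparing a point that falls freely inside the fluid with the surface particle that it eventually meets. The outcome is Proposition~\ref{prop:crest}: a tall crest is impossible unless a crest four times taller appears within a comparable flight time.

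The first step is of virial type (see \cite{AZ} for virial identities for water waves), and the second borrows the comparison method of Hamilton--Jacobi theory. To our knowledge, both estimates are new.

\subsection*{Notations}
\begin{itemize}
\item $B_\rho$ is the open disk of radius $\rho$ centered at the origin. We set $\D_t^+:=\D_t\cap\{0<x_1<1\}$ and $\Gamma_t^+:=\Gamma_t\cap\{0\le x_1\le1\}$. The lines $x_1=0$ and $x_1=1$ are called the walls.
\item $C$, $c$ and the constants in $O(\cdot)$ are positive and universal, and may change from line to line. Constants with subscripts are fixed.
\end{itemize}

\section{Preliminary results}
This section records the conserved quantities, introduces a substitute for the velocity potential, and proves two elliptic bounds.

\subsection{Symmetry and conserved quantities}
Let $\eps\in(0,1]$. A smooth divergence-free $u_0$, tangent to $\Gamma_b$, is called \emph{$\eps$-admissible} if $u_{0,1}$ is odd and $u_{0,2}$ is even in $x_1$, and
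\begin{equation}\label{adm}
|u_0|\le1,\qquad 0\le\omega_0\le\eps\ \text{ in }\D_0^+,\qquad \omega_0=0\ \text{ near }\Gamma_0 .
\end{equation}
For graph solutions the symmetry is propagated by uniqueness, as in \cite[Lemma 2.1]{HLY}. From now on all solutions are symmetric and have $\eps$-admissible data.

By symmetry and periodicity, $u_1=0$ on both walls. Hence $\D_t^+$ is the image of $\D_0^+$ under the flow, and has area $2$. Its boundary consists of the bottom, one segment of each wall, and the arc $\Gamma_t^+$. Since $\p_t\omega+u\cdot\nabla\omega=0$, the conditions on the vorticity in \eqref{adm} persist. We extend $\omega$ and $\omega u$ by zero above $\Gamma_t$; the extensions are smooth.

Let $E:=\frac12\int_{\D_0^+}|u_0|^2dx\le1$. The energy $\int_{\D_t^+}(\frac12|u|^2+x_2)\,dx$ is conserved and equals $E+2$. Every subset of $(0,1)\times\R_+$ of area $2$ has $\int x_2\,dx\ge2$. Therefore
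\begin{equation}\label{energy}
\frac12\int_{\D_t^+}|u|^2dx\le E,\qquad\int_{\D_t^+}x_2\,dx\le3 .
\end{equation}

\subsection{Surface particles and an approximate potential}
Let $X(t,\alpha)$, $\alpha\in[0,1]$, be the trajectory starting at $(\alpha,2)$. Since $p$ vanishes on $\Gamma_t$,
\begin{equation}\label{accel}
\p_t^2X=\ta\N-e_2 .
\end{equation}
For a graph solution $\N_2>0$ and $\ta>0$, so that
\begin{equation}\label{fall}
\p_t^2X_2\ge-1 .
\end{equation}
Define $\psi(t,\alpha)$, up to an additive constant, by
\begin{equation}\label{psi}
\p_t\psi=\tfrac12|\p_tX|^2-X_2,\qquad\p_\alpha\psi=\p_tX\cdot\p_\alpha X .
\end{equation}
These two equations are compatible because $(\p_t^2X+e_2)\cdot\p_\alpha X=0$. We also regard $\psi$ as a function on $\Gamma_t^+$.

In the rest of this section the solution is a graph solution. For $x_1\in[0,1]$, let $\bar\psi(t,x_1)$ be the value of $\psi$ at the surface point above $x_1$. Set
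\[
Q(t,x):=\int_0^{x_1}\!\!\int_{x_2}^\infty\omega(t,y)\,dy_2\,dy_1,\qquad
\phi(t,x):=\bar\psi(t,x_1)-\int_{x_2}^{\eta(t,x_1)}u_2(t,x_1,y_2)\,dy_2-Q(t,x).
\]
Here $Q$ is defined for all $x_2\ge0$, and $\phi$ is defined on $\overline{\D_t^+}$. It is immediate that
\begin{equation}\label{Qbounds}
|Q|\le2,\qquad|\p_2Q|\le\eps,\qquad0\le\p_1Q\le\eps H(t),
\end{equation}
and that
\begin{equation}\label{phiQ}
\phi+Q=\psi\ \text{ on }\Gamma_t^+,\qquad\p_2(\phi+Q)=u_2 .
\end{equation}
The next lemma says that $\phi$ is almost a velocity potential. Its point is that the errors involve only the \emph{vertical} velocity.

\begin{lem}\label{lem:phi}
In $\overline{\D_t^+}$ we have
\begin{equation}\label{phieq}
\p_1\phi=u_1,\qquad\p_2\phi=u_2+\int_0^{x_1}\omega\,dy_1,\qquad
\p_t\phi=-\tfrac12|u|^2-p-x_2-\int_0^{x_1}\omega u_2\,dy_1,
\end{equation}
where the integrals are taken at height $x_2$. Along every surface particle,
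\begin{equation}\label{Qdot}
\Big|\frac{d}{dt}Q(t,X(t,\alpha))\Big|\le2\eps\|u_2(t)\|_{L^\infty(\D_t)} .
\end{equation}
\end{lem}

\begin{proof}
The formula for $\p_2\phi$ follows from \eqref{phiQ}. By \eqref{psi}, $\p_1\bar\psi=u_1+u_2\p_1\eta$ on $\Gamma_t$. Using $\p_1u_2=\p_2u_1-\omega$ we get $\p_1(\phi+Q)=u_1+\int_{x_2}^\eta\omega\,dy_2$, which is the formula for $\p_1\phi$.

Let $B:=\frac12|u|^2+p+x_2$, so that \eqref{euler} gives $\p_tu_2=-\p_2B+\omega u_1$. On $\Gamma_t$ we have $\p_t\bar\psi=\frac12|u|^2-\eta-u_1\p_1\bar\psi$ and $\p_t\eta=u_2-u_1\p_1\eta$, hence $\p_t\bar\psi-u_2\p_t\eta=-B$ there. It follows that
\[
\p_t(\phi+Q)=-B-\int_{x_2}^\infty\omega u_1\,dy_2 .
\]
Since $\p_t\omega=-\nabla\cdot(\omega u)$ and $u_1=0$ on $x_1=0$,
\[
\p_tQ=-\int_{x_2}^\infty\omega u_1\,dy_2+\int_0^{x_1}\omega u_2\,dy_1 .
\]
Subtracting gives the formula for $\p_t\phi$. Finally, the vertical ray above a surface point contains no fluid. At such a point $\p_1Q=0$ and the first term of $\p_tQ$ vanishes, and \eqref{Qdot} follows.
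\end{proof}

\subsection{Bounds on the vertical velocity and the pressure}
\begin{lem}\label{lem:elliptic}
For a graph solution, $\|u_2(t)\|_{L^\infty(\D_t)}\le\|u_2(t)\|_{L^\infty(\Gamma_t)}+C\eps$, and $p\ge-C\eps^2H(t)$ in $\D_t$.
\end{lem}

\begin{proof}
The Green function $G(x)=\frac1{4\pi}\log(\cosh\pi x_2-\cos\pi x_1)$ of $\T\times\R$ satisfies $|\nabla G(x)|\le C(1+|x|^{-1})$. So $\|\nabla G*f\|_{L^\infty}\le C\|f\|_{L^\infty}$ whenever $f$ is supported in a set of area at most $8$.

Let $\tilde\omega$ be the extension of $\omega$ which is odd in $x_2$, and let $v:=(\p_2,-\p_1)(G*\tilde\omega)$. Then $|v|\le C\eps$, and $u-v$ is divergence-free and curl-free in $\D_t$. Thus $u_2-v_2$ is harmonic in $\D_t$ and vanishes on $\Gamma_b$. The maximum principle gives the first claim.

Let $\Xi$ be the convolution of $G$ with the indicator function of the union of $\D_t$ and its reflection across $\Gamma_b$. Then $\Delta\Xi=1$ in $\D_t$, $|\nabla\Xi|\le C$, and $\p_2\Xi=0$ on $\Gamma_b$. Since $\Delta p=-\sum_{i,j}\p_iu_j\p_ju_i\le\frac12\omega^2$, the function $p-\frac12\eps^2\Xi$ is superharmonic. Its $x_2$-derivative equals $-1$ on $\Gamma_b$, so its minimum is attained on $\Gamma_t$, where $p=0$. The oscillation of $\Xi$ over $\D_t$ is at most $CH(t)$, and the second claim follows.
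\end{proof}

\section{Uniform-in-time estimates for the free boundary}
We now prove the two estimates which take the place of surface tension. After that we estimate the velocity near the origin.

\subsection{Deep troughs are short-lived}
\begin{prop}\label{prop:trough}
There are universal constants $E_0,C_0>0$ such that the following holds for every classical solution with $E\le E_0$. If a surface particle $P(t)=X(t,\alpha)$ satisfies $P_2(t)\le\frac32$ for all $t\in[s_0,s_1]$, then $s_1-s_0\le C_0\sqrt E$.
\end{prop}

\begin{proof}
We first divide the fluid above the height $\frac32$ into a left and a right part. The flow map identifies the set $\{(t,x):t\in[s_0,s_1],\ x\in\overline{\D_t^+}\setminus\{P(t)\}\}$ with the product of an interval and a closed rectangle with one boundary point removed. This set is simply connected, so it carries a continuous branch $\theta$ of $\arg(x-P(t))$. We normalize it by $\theta\in(-\pi,0)$ on the bottom. Where $x_2>\frac32$ we have $\sin\theta>0$, so the function
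\[
m:=1\ \text{ if }\theta>0,\qquad m:=0\ \text{ if }\theta<0
\]
is locally constant in $(t,x)$ there. (For a graph, $m$ is the indicator function of $\{x_1>P_1(t)\}$.)

If $P$ is not on the left wall, then $\theta\in(-\frac{3\pi}2,-\frac\pi2)$ on the wetted segment of that wall. If $P$ is on the left wall, this segment does not rise above $\frac32$. The right wall is treated in the same way, with $\theta\in(-\frac\pi2,\frac\pi2)$. In all cases $m=x_1$ at the wetted wall points above the height $\frac32$.

Fix a smooth nondecreasing $\Theta$ with $\Theta=0$ on $(-\infty,\frac85]$ and $\Theta=1$ on $[\frac74,\infty)$, and let
\[
w:=\big(\Theta'(x_2)(x_1-m),\,-\Theta(x_2)\big).
\]
This field is smooth in $\overline{\D_t^+}$, with $\p_tw=0$, $\nabla\cdot w=0$ and $|w|+|\nabla w|\le C$. It is tangent to the walls and vanishes on the bottom. Since $p=0$ on $\Gamma_t$, we get $\int_{\D_t^+}\nabla p\cdot w\,dx=0$. By \eqref{euler} and \eqref{energy},
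\[
\frac{d}{dt}\int_{\D_t^+}u\cdot w\,dx=\int_{\D_t^+}\Theta(x_2)\,dx+\int_{\D_t^+}u\cdot(u\cdot\nabla w)\,dx\ge\frac14-CE .
\]
Here we used that $\D_t^+$ has area $2$, of which at most $\frac74$ lies below the height $\frac74$. The right side is at least $\frac18$ if $E_0$ is small. Since $|\int_{\D_t^+}u\cdot w\,dx|\le C\sqrt E$, the claim follows.
\end{proof}

\begin{cor}\label{cor:depth}
There is a universal $c_1>0$ with the following property. Suppose that $E>0$ is sufficiently small, and that $\Gamma_{t_0}$ meets $\{x_2=1\}$ at some time $t_0<T$. Then $u_2\le-c_1/\sqrt E$ at some point of $\Gamma_s$, for some $s\le t_0$. For a graph solution we have in addition $H(t_0)\ge c_1^2/(4E)$.
\end{cor}

\begin{proof}
Let $P$ be a surface particle with $P_2(t_0)=1$, and let $s_0$ be the last time before $t_0$ at which $P_2=\frac32$. Proposition~\ref{prop:trough} gives $t_0-s_0\le C_0\sqrt E$. So there is $s\in(s_0,t_0)$ with $P_2'(s)\le-V$, where $V:=c_1/\sqrt E$ and $c_1:=1/(2C_0)$.

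For a graph solution, \eqref{fall} and \eqref{adm} give $P_2'(s)\ge-1-s$. Hence $s\ge V-1\ge V/2$ when $E$ is small. Using \eqref{fall} again,
\[
P_2(s-V/2)\ge P_2(s)+\tfrac12V^2-\tfrac18V^2\ge\tfrac14V^2 .\qedhere
\]
\end{proof}

\subsection{A tall crest forces a taller one}
\begin{prop}\label{prop:crest}
There are universal constants $\eps_1>0$ and $r_0\ge2$ such that the following holds for every graph solution with $\eps\le\eps_1$. If $r\ge r_0$, $\max\eta(t_1,\cdot)\ge r^2$ and $t_1+12r<T$, then $H(t_1+12r)>4r^2$.
\end{prop}

\begin{proof}
Suppose instead that $\eta\le4r^2$ on the time interval $[0,t_1+12r]$. Throughout the proof $r_0$ is taken large and $\eps_1$ small. We write
\[
\tau:=t-t_1,\qquad J:=\{t\ge0:|\tau|\le9r\},\qquad J':=\{t\ge0:|\tau|\le10r\}.
\]

\medskip\noindent\textbf{Step 1: the vertical velocity.}
Let $t\in J'$. By \eqref{fall}, every surface particle satisfies
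\[
4r^2\ge X_2(t\pm2r)\ge\pm2r\,\p_tX_2(t)-2r^2,
\]
where the lower sign requires $t\ge2r$. If $t<2r$, we use $\p_tX_2(t)\ge-1-t$ instead. Thus $|u_2|\le3r$ on $\Gamma_t$. Lemmas~\ref{lem:phi} and~\ref{lem:elliptic} now give
\begin{equation}\label{step1}
|u_2|\le4r,\qquad|\p_2\phi|\le4r,\qquad p\ge-C\eps r^2\qquad\text{in }\overline{\D_t^+},\quad t\in J'.
\end{equation}

\medskip\noindent\textbf{Step 2: the potential.}
Let $I(t):=\int_{\D_t^+}\phi\,dx$, and choose the additive constant in $\psi$ so that $I(t_1)=0$. We claim that
\begin{equation}\label{step2}
|\phi(t,x)|\le4rx_2+Cr^2\qquad\text{for }x\in\overline{\D_t^+},\ t\in J .
\end{equation}
Let $W(t):=\int_{\D_t^+}x_2u_2\,dx$. By \eqref{phieq}, \eqref{euler} and \eqref{bc}, for $t\in J'$,
\[
I'=\int_{\D_t^+}\big(\tfrac12|u|^2-p-x_2\big)dx+O(\eps r),\qquad W'=\int_{\D_t^+}\big(u_2^2+p-x_2\big)dx .
\]
The pressure cancels in the sum. By \eqref{energy} and \eqref{step1}, $(I+W)'=O(r)$ and $W=O(r)$. Hence $I=O(r^2)$ on $J'$.

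Let $\underline\phi(t)$ and $\overline\phi(t)$ be the minimum and maximum of $\phi(t,\cdot,0)$ on $[0,1]$. By \eqref{step1}, $|\phi(t,x)-\phi(t,x_1,0)|\le4rx_2$. Integrating this over $\D_t^+$ gives
\begin{equation}\label{minmax}
\underline\phi(t)\le Cr^2,\qquad\overline\phi(t)\ge-Cr^2\qquad\text{for }t\in J'.
\end{equation}
On the bottom, \eqref{phieq} reads $\p_t\phi+\frac12(\p_1\phi)^2=-p\le Cr^2$. So $\phi$ increases at rate at most $Cr^2$ along any path on the bottom with speed at most $1$. In particular,
\[
\overline\phi(t+1)\le\underline\phi(t)+Cr^2\qquad\text{whenever }t,\,t+1\in J'.
\]
With \eqref{minmax}, this gives $\underline\phi(t)\ge-Cr^2$ for all $t\in J$, and $\overline\phi(t)\le Cr^2$ for $t\in J$ with $t\ge1$. If $t\in J$ and $t<1$, then $0\in J'$, and
\[
\overline\phi(t)\le\overline\phi(0)+Cr^2\le\underline\phi(0)+1+Cr^2\le Cr^2
\]
because $|u_0|\le1$. This proves \eqref{step2}.

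\medskip\noindent\textbf{Step 3: the function to be maximized.}
Define
\[
S(t,x):=x_2^2-\tau^2x_2-\frac{\tau^4}{12}+\chi(t,x_1),\qquad
\chi(t,x_1):=(1+r^{5/2})x_1^2+r^2\tau x_1+r^{3/2}\tau^2,
\]
and
\[
\Psi(t,\alpha):=S(t,X(t,\alpha))-2\tau\psi(t,\alpha).
\]
For $t\in J$ we have $|\chi|\le Cr^{7/2}$, so \eqref{step2} gives
\begin{equation}\label{Sbound}
S-2\tau\phi\le x_2\big(x_2-\tau^2+8r|\tau|\big)+Cr^{7/2}\qquad\text{in }\overline{\D_t^+}.
\end{equation}
Since $x_2\le4r^2$, it follows that
\begin{equation}\label{ends}
S-2\tau\phi\le Cr^{7/2}\qquad\text{if $x_2\le2$, or if $t$ is an endpoint of $J$.}
\end{equation}
(If the endpoint is $t=0$, all the fluid lies in $\{x_2\le2\}$.) By \eqref{Qbounds} and \eqref{phiQ}, the bounds \eqref{Sbound} and \eqref{ends} also hold for $\Psi$, with $x=X(t,\alpha)$.

Let $M$ be the maximum of $\Psi$ over $J\times[0,1]$, attained at $(t_*,\alpha_*)$. Evaluating $\Psi$ at the crest at time $t_1$ shows that $M\ge r^4$. By \eqref{ends}, $t_*$ is an interior point of $J$. We write $\tau_*:=t_*-t_1$ and $(x_*,z_*):=X(t_*,\alpha_*)$.

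\medskip\noindent\textbf{Step 4: the second derivative at the maximum.}
Let $Y:=\nabla S-2\tau u$, so that $Y_2=2x_2-\tau^2-2\tau u_2$. By \eqref{psi}, $\p_\alpha\Psi=Y\cdot\p_\alpha X$ and
\[
\p_t^2\Psi=\p_t^2S+2u\cdot\nabla\p_tS+\nabla^2S(u,u)-2|u|^2+4x_2+2\tau u_2+\p_t^2X\cdot Y .
\]
We insert \eqref{accel}, together with
\[
\p_t^2S=-2x_2-\tau^2+2r^{3/2},\qquad\nabla\p_tS=(r^2,-2\tau),\qquad\nabla^2S=\operatorname{diag}(2+2r^{5/2},\,2).
\]
The terms containing $x_2$, $\tau$ and $u_2$ cancel, and we obtain
\begin{equation}\label{convex}
\p_t^2\Psi=2r^{3/2}+2r^2u_1+2r^{5/2}u_1^2+\ta\,\N\cdot Y>\ta\,\N\cdot Y .
\end{equation}
At the maximum $\p_t^2\Psi\le0$, so $\N\cdot Y<0$ by \eqref{taylor}. If $\alpha_*\in(0,1)$, then $\p_\alpha\Psi=0$, so $Y$ is parallel to $\N$, and $\N_2>0$. If $\alpha_*\in\{0,1\}$, then $\N=e_2$ by symmetry. In both cases
\begin{equation}\label{Yneg}
Y_2<0\qquad\text{at }(t_*,x_*,z_*).
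\end{equation}
In particular $2z_*<\tau_*^2+6r|\tau_*|$. If $|\tau_*|\le r/10$, this gives $z_*\le r^2/3$, and then \eqref{Sbound} gives $M\le\frac25r^4+Cr^{7/2}$, which is impossible. Hence $|\tau_*|>r/10$.

\medskip\noindent\textbf{Step 5: the case $\tau_*>0$.}
For $t\in J$ with $t\ge t_*$, write $(S-M)/(2\tau)=\Phi(t,x_2)+h(t,x_1)$, where
\[
\Phi:=\frac{x_2^2}{2\tau}-\frac{\tau x_2}2-\frac{\tau^3}{24}-\frac M{2\tau},\qquad h:=\frac\chi{2\tau}.
\]
The first three terms of $\Phi$ are the action of a free fall from height $0$ to height $x_2$ in time $\tau$. A direct computation, using $r/10<\tau\le9r$, gives
\begin{equation}\label{HJ}
\p_t\Phi+\tfrac12(\p_2\Phi)^2+x_2=k(t):=\frac M{2\tau^2}\ge\frac{r^2}{162},\qquad
\p_th\ge-Cr^{1/2},\qquad\p_1h\ge\frac{r^2}4 .
\end{equation}
The inequality $\Psi\le M$ becomes
\begin{equation}\label{touch}
\psi-\Phi\ge h\quad\text{on }\Gamma_t^+,\qquad\text{with equality at }(t_*,x_*,z_*).
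\end{equation}

\emph{A falling point inside the fluid.} By \eqref{phiQ} and \eqref{Yneg}, at $(t_*,x_*,z_*)$ we have
\[
\p_2(\phi+Q-\Phi)=u_2-\p_2\Phi=-Y_2/(2\tau_*)>0 .
\]
So there is $z_0\in(0,z_*)$ such that
\begin{equation}\label{start}
(\phi-\Phi)(t_*,x_*,z_0)<h(t_*,x_*)-Q_0,\qquad Q_0:=Q(t_*,x_*,z_0).
\end{equation}
Let $\zeta$ solve $\zeta'=\p_2\Phi(t,\zeta)=\zeta/\tau-\tau/2$ with $\zeta(t_*)=z_0$. Then $\zeta''=-1$, and
\[
-\tau_*/2\le\zeta'(t_*)\le\p_2\Phi(t_*,z_*)<u_2(t_*,x_*,z_*)\le3r .
\]
Therefore $|\zeta'|\le14r$ for all later times in $J$. Let $t'>t_*$ be the first time at which $\zeta(t)=0$, or $\zeta(t)=\eta(t,x_*)$, or $t$ is the endpoint of $J$. Set $d:=t'-t_*$ and $F(t):=(\phi-\Phi)(t,x_*,\zeta(t))$. By \eqref{phieq}, \eqref{step1} and \eqref{HJ}, on $[t_*,t']$ we have
\[
F'=-\tfrac12u_1^2-\tfrac12(u_2-\zeta')^2-p-k+O(\eps r)\le-k+C\eps r^2 .
\]
Together with \eqref{start}, this gives
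\begin{equation}\label{F1}
F(t')<h(t_*,x_*)-Q_0-\int_{t_*}^{t'}k\,dt+C\eps r^2d .
\end{equation}
By the lower bounds on $k$ and $\p_th$ in \eqref{HJ}, it follows that
\begin{equation}\label{F2}
F(t')<h(t',x_*)-Q_0-\frac{r^2d}{200}.
\end{equation}
Since $|Q_0|\le2$, \eqref{F2} implies $S-2\tau\phi>M-36r$ at $(t',x_*,\zeta(t'))$. In view of \eqref{ends}, $\zeta(t')\ne0$ and $t'$ is not the endpoint of $J$. So the falling point meets the free surface at time $t'$.

\emph{The particle that it meets.} Let $P(t)$ be the surface particle with $P(t')=(x_*,\zeta(t'))$. Define
\[
Z:=Q(t',P(t'))-Q_0,\qquad\xi:=P_1(t_*)-x_*,\qquad q:=Q(t_*,x_*+\xi,z_0)-Q_0 .
\]
By \eqref{phiQ}, $\psi-\Phi=F(t')+Z+Q_0$ at $(t',P(t'))$. We derive three inequalities for $Z$.

First, \eqref{touch} at time $t'$ and \eqref{F2} give
\begin{equation}\label{Z1}
Z>\frac{r^2d}{200}>0 .
\end{equation}

Second, \eqref{psi} and \eqref{HJ} show that, along $P$,
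\[
\frac d{dt}(\psi-\Phi)=\tfrac12u_1^2+\tfrac12(u_2-\p_2\Phi)^2-k\ge-k .
\]
We integrate this from $t_*$ to $t'$, and apply \eqref{touch} at $(t_*,P(t_*))$ and \eqref{F1}. The integrals of $k$ cancel, and with \eqref{Z1} we get
\begin{equation}\label{Z2}
h(t_*,x_*+\xi)-h(t_*,x_*)<Z+C\eps r^2d\le2Z .
\end{equation}

Third, $P_2$ and $\zeta$ agree at time $t'$, so $|P_2(t_*)-z_0|\le17rd$. By \eqref{Qdot}, \eqref{Qbounds} and \eqref{Z1}, we have $Z\le q+C\eps rd\le q+Z/2$. That is,
\begin{equation}\label{Z3}
Z\le2q .
\end{equation}

Now $q>0$ by \eqref{Z1} and \eqref{Z3}. Since $0\le\p_1Q\le4\eps r^2$, this forces $\xi>0$ and $q\le4\eps r^2|\xi|$. The bound on $\p_1h$ in \eqref{HJ}, together with \eqref{Z2} and \eqref{Z3}, then yields
\begin{equation}\label{final}
\frac{r^2}4|\xi|\le h(t_*,x_*+\xi)-h(t_*,x_*)<4q\le16\eps r^2|\xi| .
\end{equation}
This is a contradiction for $\eps_1<1/64$.

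\medskip\noindent\textbf{Step 6: the case $\tau_*<0$.}
Replace $\tau$ by $-\tau$, and $u,\psi,\phi,\omega,Q$ by their negatives. The equations \eqref{psi}, \eqref{phiQ}, \eqref{phieq} and the estimates \eqref{Qdot}, \eqref{step1}, \eqref{ends}, \eqref{Yneg} are unchanged. The function $\Psi$ keeps its form, except that the term $r^2\tau x_1$ in $\chi$ changes sign. So Step 5 applies with just two changes of sign:
\[
-4\eps r^2\le\p_1Q\le0,\qquad\p_1h\le-\frac{r^2}2+\frac{10(1+r^{5/2})}r\le-\frac{r^2}4 .
\]
These signs were used only in deriving \eqref{final}. Now $q>0$ forces $\xi<0$, and \eqref{final} holds again. This contradiction completes the proof.
\end{proof}

\begin{cor}\label{cor:height}
Consider a graph solution with $\eps\le\eps_1$. If $H(t_0)\ge r^2$ for some $r\ge r_0$, then
\[
\sqrt{H(t)}\ge\frac r2+\frac{t-t_0}{24}\qquad\text{for all }t\in[t_0,T).
\]
\end{cor}

\begin{proof}
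Let $s_n:=t_0+12r(2^n-1)$. By Proposition~\ref{prop:crest} and induction, $H(s_n)\ge(2^nr)^2$ whenever $s_n<T$. For $t\in[s_n,s_{n+1})$ we have $2^nr>r/2+(t-t_0)/24$.
\end{proof}

Corollaries~\ref{cor:depth} and~\ref{cor:height} together give a counterpart of \cite[Proposition 3.1]{HLY} for pure gravity waves. If $\eps$ and $E$ are small, every global graph solution with admissible data and $H(t)=o(t^2)$ satisfies $1<\eta<r_0^2$ for all times.

\subsection{The velocity near the origin}
We use the following version of the key lemma of \cite{KS,Z15}, which is contained in \cite[Lemma 2.1]{Z25}. Let $\varpi\in L^1\cap L^\infty(\R\times\R_+)$ be odd in $x_1$, and let $U$ be the velocity with vorticity $\varpi$ given by the Biot--Savart law of the half-plane. Then, for $x\in[0,\infty)^2\setminus\{0\}$ and $j=1,2$,
\begin{equation}\label{zlatos}
\begin{gathered}
U_j(x)=(-1)^j\Big(\frac4\pi\int_{(0,\infty)^2\setminus B_{|x|}}\frac{y_1y_2}{|y|^4}\varpi(y)\,dy+\tilde b_j(x)\Big)x_j,\\
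|\tilde b_j(x)|\le C\|\varpi\|_{L^\infty}\Big(1+\log\frac{x_1+x_2}{x_j}\Big).
\end{gathered}
\end{equation}
The passage from \eqref{zlatos} to the free boundary problem is due to \cite[Section 3]{HLY}. We include the short argument. For $0<\rho<1$, set
\[
A(t,\rho):=\frac4\pi\int_{(0,\infty)^2\cap(B_1\setminus B_\rho)}\frac{y_1y_2}{|y|^4}\,\omega(t,y)\,dy .
\]
This function is nonnegative and nonincreasing in $\rho$.

\begin{prop}\label{prop:key}
Consider a classical solution at a time $t$ when $\Gamma_t\subset\{x_2\ge1\}$. For $x\in[0,\infty)^2$ with $0<|x|\le\frac12$ and $j=1,2$,
\[
u_j(t,x)=(-1)^j\big(A(t,|x|)+b_j(t,x)\big)x_j,\qquad
|b_j(t,x)|\le C(\eps+\sqrt E)\Big(1+\log\frac{x_1+x_2}{x_j}\Big).
\]
\end{prop}

\begin{proof}
Apply \eqref{zlatos} to $\varpi=\omega\mathbf 1_{B_1}$, and note that $|U|\le C\eps$. In the upper half of $B_1$, the field $e:=u-U$ is divergence-free and curl-free, and $e_2=0$ on $\{x_2=0\}$. By reflection, $e$ extends to a harmonic field in $B_1$. By \eqref{energy}, $\|e\|_{L^2(B_1)}\le C(\eps+\sqrt E)$, hence $|\nabla e|\le C(\eps+\sqrt E)$ on $\overline{B_{1/2}}$. Since $e_j$ vanishes on $\{x_j=0\}$, we obtain $|e_j|\le C(\eps+\sqrt E)x_j$.
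\end{proof}

\section{Proof of the main theorems}
It remains to choose the data, and to prove growth while the surface stays above the height $1$. Here we follow \cite{KS,HLY}, with a wider sector as in \cite{Z25}.

Given $\gamma<2/\pi$, choose $\lambda\ge1$ such that
\[
\gamma':=\frac2\pi\,\frac{\lambda^2}{1+\lambda^2}>\gamma,\qquad\text{and set }\mu:=\sqrt{1+\lambda^2}.
\]
Let $0<\kappa<\delta<\frac14$ be constants, depending only on $\gamma$, to be fixed below. Choose $f\in C^\infty(\overline{\D_0})$ which is odd in $x_1$, vanishes near $\Gamma_0$, and satisfies
\[
0\le f\le1\ \text{ in }\D_0^+,\qquad f=1\ \text{ on }[\kappa,1-\delta]\times[0,2-\delta].
\]
Let $v_0:=(\p_2,-\p_1)\Delta^{-1}f$, where $\Delta^{-1}$ is the inverse of the Dirichlet Laplacian on $\D_0$. For small $\eps$, the field $u_0=\eps v_0$ is $\eps$-admissible, with $\omega_0=\eps f$. The initial pressure is $2-x_2+O_f(\eps^2)$ in $C^1$, so \eqref{taylor} holds at $t=0$. Since $|f|\le1$, we also have
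\begin{equation}\label{Eeps}
E\le C\eps^2
\end{equation}
with a constant independent of $\kappa$ and $\delta$.

\begin{prop}\label{prop:growth}
The constants $\delta$ and $\kappa$ can be chosen so that the following holds. If a classical solution with $u_0=\eps v_0$ satisfies $\Gamma_t\subset\{x_2\ge1\}$ for all $t\in[0,t_0]$, then \eqref{growth} holds on $[0,t_0]$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:key} and \eqref{Eeps}, there is a constant $C_\lambda$, depending only on $\lambda$, such that for $0<|x|\le\frac12$
\[
|b_1|\le C_\lambda\eps\ \text{ if }0\le x_2\le\lambda x_1,\qquad|b_2|\le C_\lambda\eps\ \text{ if }x_2=\lambda x_1 .
\]
The set $\{x\in\D_t^+:\omega(t,x)\ne\eps\}$ has area at most $5\delta$, because it is transported by the flow. Also $y_1y_2/|y|^4\le1/(2\delta)$ for $|y|\ge\sqrt\delta$. Hence, for $\rho\le\sqrt\delta$,
\[
A(t,\rho)\ge\frac{4\eps}\pi\Big(\frac14\log\frac1\delta-\frac52\Big).
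\]
Fix $\delta$ so that the right side exceeds $C_\lambda\eps$. Then
\begin{equation}\label{ray}
u_1<0<u_2\qquad\text{on }\{x_2=\lambda x_1,\ 0<|x|\le\sqrt\delta\}.
\end{equation}

Define $a(t)$ and $b(t)$ by
\[
a'=-\big(A(t,\mu a)-2C_\lambda\eps\big)a,\quad a(0)=\kappa;\qquad
b'=-\big(A(t,b)+2C_\lambda\eps\big)b,\quad b(0)=\sqrt\delta/\mu .
\]
Both functions stay positive, since $A(t,\rho)\le C\eps\log(1/\rho)$, and $b$ decreases. Let $L:=\log(b/(\mu a))$, and fix $\kappa$ so small that
\[
L(0)>\max\{1,\ 4C_\lambda/(\gamma'-\gamma)\}.
\]

As long as $L>0$, consider the trapezoid
\[
\mathcal O_t:=\{a(t)\le x_1\le b(t),\ 0\le x_2\le\lambda x_1\}\subset\overline{B_{\sqrt\delta}} .
\]
On its left side $|x|\le\mu a$, so $u_1<a'$. On its right side $|x|\ge b$, so $u_1>b'$. On its upper side, \eqref{ray} shows that $u$ points strictly outward. Its lower side lies on the invariant line $\Gamma_b$. So no trajectory enters $\mathcal O_t$. Since $\omega_0=\eps$ on $\mathcal O_0$, we get $\omega(t,\cdot)=\eps$ on $\mathcal O_t$.

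The trapezoid contains the annular sector $\{\mu a<|y|<b,\ 0<y_2<\lambda y_1\}$. Therefore
\[
L'=A(t,\mu a)-A(t,b)-4C_\lambda\eps
\ge\frac{4\eps}\pi L\int_0^{\arctan\lambda}\sin\theta\cos\theta\,d\theta-4C_\lambda\eps
=\eps(\gamma'L-4C_\lambda).
\]
By the choice of $\kappa$, it follows that $L$ increases and $L'\ge\gamma\eps L$ on all of $[0,t_0]$. Thus $L(t)\ge e^{\gamma\eps t}$ and $a(t)\le\exp(-e^{\gamma\eps t})$. Since $\omega(t,a(t),0)=\eps$ and $\omega(t,0,0)=0$, we conclude that $\|\nabla\omega(t,\cdot)\|_{L^\infty}\ge\eps/a(t)$, which gives \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:overturn}]
Take $\eps_0\le\eps_1$ small enough that Corollary~\ref{cor:depth} applies. If $\Gamma_t$ never meets $\{x_2=1\}$, then Proposition~\ref{prop:growth} gives \eqref{growth} on $[0,T)$. Otherwise, let $t_0<T$ be the first time at which it does. Then \eqref{growth} holds on $[0,t_0]$.

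By Corollary~\ref{cor:depth} and \eqref{Eeps}, there is a universal $c_2>0$ such that $u_2\le-2c_2/\eps$ at some point of $\Gamma_s$, for some $s\le t_0$. If $c_0\le c_2$, every time $t$ allowed in Theorem~\ref{thm:overturn} therefore satisfies $t<t_0$. This proves Theorem~\ref{thm:overturn}.

For a graph solution, Corollary~\ref{cor:depth} also gives $H(t_0)\ge(c_2/\eps)^2$. Reduce $\eps_0$ so that $c_2/\eps_0\ge r_0$. Corollary~\ref{cor:height} then yields
\[
\sqrt{H(t)}\ge\frac{c_2}{2\eps}+\frac{t-t_0}{24}\qquad\text{for all }t\in[t_0,T).
\]
This is \eqref{runaway} with $c_0:=\min\{c_2,\ c_2^2/4,\ 1/576\}$. If $T=\infty$, then \eqref{runaway} implies $\liminf_{t\to\infty}H(t)/t^2\ge c_0$, which gives the last assertion of Theorem~\ref{thm:main}.
\end{proof}

\section{Discussions}\label{sec:disc}
We close with some comments on the scope of the method and on what remains open.

\medskip
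1. \textbf{The alternative \eqref{runaway}.} Proposition~\ref{prop:crest} excludes a crest of height $r^2$ only if no much taller crest appears during its flight. The main reason is visible in \eqref{final}. The circulation above a neck of width $|\xi|$ can be as large as $\eps H|\xi|$, and it must be dominated by the horizontal slope of the test function. That slope cannot be increased freely, because it adds to the error in \eqref{Sbound}. To remove \eqref{runaway} for global solutions, one would have to exclude an endless sequence of ever faster and thinner jets.

\medskip
2. \textbf{Overturning waves.} Theorem~\ref{thm:overturn} allows the surface to overturn, at the price of a bound of order $\eps^{-1}$ on its downward speed. The proof of Theorem~\ref{thm:main} uses the graph property in \eqref{fall}, in the definition of $\phi$, and in \eqref{Qdot}. We do not know whether an analogue of Proposition~\ref{prop:crest} holds for overturning waves.

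\medskip
3. \textbf{Surface tension.} Propositions~\ref{prop:key} and~\ref{prop:growth} use only the symmetry, the transport of vorticity, the bound on the kinetic energy, and the position of the surface. Combined with \cite[Proposition 3.1]{HLY}, they give every rate $\gamma<2/\pi$ for capillary waves as well.

\medskip
4. \textbf{Other domains.} The walls created by symmetry and periodicity are used in both of our estimates on the free surface, so the case $x_1\in\R$ without surface tension requires other ideas. In infinite depth there is no rigid boundary on which to place the mechanism of \cite{KS}. For recent progress on growth without a boundary, see \cite{CZ}.

\begin{thebibliography}{99}
\bibitem{AD} T. Alazard and J.-M. Delort, Global solutions and asymptotic behavior for two dimensional gravity water waves, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015).
\bibitem{AZ} T. Alazard and C. Zuily, Virial theorems and equipartition of energy for water waves, preprint, 2023.
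\bibitem{CL} A. Castro and D. Lannes, Well-posedness and shallow-water stability for a new Hamiltonian formulation of the water waves equations with vorticity, \emph{Indiana Univ. Math. J.} 64 (2015).
\bibitem{CZ} X. Chen and Z. Zhang, Double exponential growth for the Euler equation on the whole plane, arXiv:2611.11705.
\bibitem{CS} D. Coutand and S. Shkoller, Well-posedness of the free-surface incompressible Euler equations with or without surface tension, \emph{J. Amer. Math. Soc.} 20 (2007).
\bibitem{Ebin} D. G. Ebin, The equations of motion of a perfect fluid with free boundary are not well posed, \emph{Comm. Partial Differential Equations} 12 (1987).
\bibitem{Hu} Z. Hu, Exponential vorticity Hessian growth in capillary liquid drop in two dimensions, arXiv:2506.11414.
\bibitem{HLY} Z. Hu, C. Luo and Y. Yao, Small scale creation for 2D free boundary Euler equations with surface tension, \emph{Ann. PDE} 10 (2024); arXiv:2309.08137.
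\bibitem{IT} M. Ifrim and D. Tataru, Two dimensional water waves in holomorphic coordinates II: global solutions, \emph{Bull. Soc. Math. France} 144 (2016).
\bibitem{IP} A. D. Ionescu and F. Pusateri, Global solutions for the gravity water waves system in 2d, \emph{Invent. Math.} 199 (2015).
\bibitem{KS} A. Kiselev and V. \v{S}ver\'ak, Small scale creation for solutions of the incompressible two-dimensional Euler equation, \emph{Ann. of Math.} 180 (2014).
\bibitem{LMMT} B. Langella, A. Maspero, F. Murgante and S. Terracina, Transfer of energy for pure-gravity water waves with constant vorticity, arXiv:2604.08343.
\bibitem{Lindblad} H. Lindblad, Well-posedness for the motion of an incompressible liquid with free surface boundary, \emph{Ann. of Math.} 162 (2005).
\bibitem{Tu} Y. Tu, Small scale creation in 2D gravity-capillary water waves with vorticity, arXiv:2604.19380.
\bibitem{WZZZ} C. Wang, Z. Zhang, W. Zhao and Y. Zheng, Local well-posedness and break-down criterion of the incompressible Euler equations with free boundary, \emph{Mem. Amer. Math. Soc.} 270 (2021).
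\bibitem{Wu} S. Wu, Well-posedness in Sobolev spaces of the full water wave problem in 2-D, \emph{Invent. Math.} 130 (1997).
\bibitem{Z15} A. Zlato\v{s}, Exponential growth of the vorticity gradient for the Euler equation on the torus, \emph{Adv. Math.} 268 (2015).
\bibitem{Z25} A. Zlato\v{s}, Maximal double-exponential growth for the Euler equation on the half-plane, arXiv:2507.04198.
\end{thebibliography}

\end{document}
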